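# The diameter of ultra-small scale-free random graphs: bounded fluctuations and two-point concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diameter of random graphs whose degrees follow a power law with exponent $\tau\in(2,3)$. Caravenna, Garavaglia and van der Hofstad proved that it is $(c+o(1))\log\log n$, both in the configuration model with minimal degree at least three and in the preferential attachment model. They asked whether the fluctuations around $c\log\log n$ are tight. We answer this question for both models.

For the configuration model with a pure power law, the diameter is concentrated on two consecutive values, and on a single value outside narrow windows of $\log\log n$. We give a formula for these values. Under the weaker hypotheses of the first-order theorem, the diameter is still concentrated on four explicit values, but these can drift away from $c\log\log n$. For preferential attachment, the diameter is with high probability within a fixed constant of $c\log\log n$.

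## 1. Introduction and results

### 1.1. The configuration model and the main result

Fix degrees $d_1,\dots,d_n$, which may depend on $n$, with even sum $\ell_n$ and empirical distribution function $F_n$. The configuration model $\mathrm{CM}_n$ gives $d_v$ half-edges to each vertex $v\in[n]$ and pairs all half-edges uniformly at random. Throughout, $\tau\in(2,3)$ and $\alpha:=\tau-2$.

**Assumption 1.1.** (i) $F_n$ converges pointwise to a distribution function $F$. The smallest point of the support of $F$ is $b+1\ge3$, and $d_v\ge b+1$ for all $v$.

(ii) For each $\eta>0$ there is $C_\eta$ such that, for large $n$,
$$1-F_n(x)\le C_\eta x^{-(\tau-1)+\eta}\quad(x\ge1),\qquad 1-F_n(x)\ge C_\eta^{-1}x^{-(\tau-1)-\eta}\quad(1\le x\le\sqrt n).$$

Under hypotheses that imply Assumption 1.1, Caravenna, Garavaglia and van der Hofstad [6] showed that
$$\frac{\operatorname{diam}(\mathrm{CM}_n)}{\log\log n}\xrightarrow{\ \mathbb P\ }c_{\rm CM}:=\frac2{|\log\alpha|}+\frac2{\log b}.$$
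They left open whether $\operatorname{diam}(\mathrm{CM}_n)-c_{\rm CM}\log\log n$ is tight. Our answer is stated in terms of the following quantities.

**Definition 1.2 (Slowest growth times).** Let
$$f(z):=\frac1n\sum_vz^{d_v},\qquad f_\star(z):=\frac1{\ell_n}\sum_vd_vz^{d_v-1},\qquad G_k:=f\circ f_\star^{\circ k},$$
$$R(x,\lambda):=\min\{k\ge0:\ G_k(1-1/x)\le n^{-\lambda}\}.$$
Put $\nu_n:=\ell_n^{-1}\sum_vd_v^2$, and define $a_n$ by $n^{a_n}=\sqrt{n/\nu_n}$.

Call the sum of the degrees in a set its *volume*. Informally, $R(x,1)$ is the radius at which the smallest of the $n$ balls reaches volume $x$. Two balls become adjacent at volume $n^{1/2}$, and they acquire a common neighbour at volume $n^{a_n}$. These two scales decide the diameter. We write whp for "with probability tending to one".

**Theorem 1.3 (The diameter for general degrees).** *Let Assumption 1.1 hold, and set*
$$\Delta_n(\varepsilon):=R(n^{1/2+\varepsilon},1+\varepsilon)+R(n^{a_n+\varepsilon},1+\varepsilon)+1.$$
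*For every sufficiently small $\varepsilon>0$, whp*
$$\Delta_n(-\varepsilon)\le\operatorname{diam}(\mathrm{CM}_n)\le\Delta_n(\varepsilon)\le\Delta_n(-\varepsilon)+3.$$

We speak of a *pure power law* if in addition, for some $\rho\in(0,1/2]$,
$$1-F_n(x)\asymp x^{-(\tau-1)}\qquad\text{uniformly for }1\le x\le n^\rho. \tag{1.1}$$

**Theorem 1.4 (Two-point concentration).** *Let Assumption 1.1 and (1.1) hold. There is a continuous function $P$ of period one, depending only on $F$, with the following property. Put*
$$t_n(a):=\frac{\log(a\log n)}{|\log\alpha|}+\log_b\log n+P(\log_b\log n).$$
*Then for every $\varepsilon>0$, whp*
$$\lceil t_n(\tfrac12)-\varepsilon\rceil+\lceil t_n(a_n)-\varepsilon\rceil+1\le\operatorname{diam}(\mathrm{CM}_n)\le\lceil t_n(\tfrac12)+\varepsilon\rceil+\lceil t_n(a_n)+\varepsilon\rceil+1 .$$
*For small $\varepsilon$ and large $n$ the two bounds differ by at most one. In particular, there is a constant $C$ such that whp $|\operatorname{diam}(\mathrm{CM}_n)-c_{\rm CM}\log\log n|\le C$.*

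The function $P$ is constructed in Section 6. The theorem gives the exact diameter whenever $t_n(\frac12)$ and $t_n(a_n)$ stay away from the integers.

**Remark 1.5.** Let the degrees be i.i.d. copies of $D\ge3$ with $\mathbb P(D>x)\asymp x^{-(\tau-1)}$, with one half-edge added if the sum is odd. Then Assumption 1.1 and (1.1) hold almost surely, by Chernoff's bound and the strong law for the moments of order below $\tau-1$. The largest degree is $n^{1/(\tau-1)+o(1)}$, so $a_n\to(\tau-2)/(\tau-1)$. Theorem 1.4 therefore holds with this constant in place of $a_n$, and the two values are deterministic.

Some condition such as (1.1) is needed for the centering $c_{\rm CM}\log\log n$.

**Corollary 1.6 (Failure of tightness).** *Let $\theta\ne0$, and let the degrees be i.i.d. copies of $D\ge3$ with $\mathbb P(D>x)\asymp x^{-(\tau-1)}e^{\theta\log x/\log\log x}$ for large $x$. Then whp*
$$\operatorname{diam}(\mathrm{CM}_n)=c_{\rm CM}\log\log n-\frac{2\theta}{\alpha(\log\alpha)^2}\log\log\log n+O(1).$$

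### 1.2. Preferential attachment

Fix $m\ge2$ and $\delta\in(-m,0)$. Nodes $1,\dots,mn$ arrive in order, and each sends out one edge. Node $e$ chooses an earlier node with weight equal to its current degree plus $\delta/m$, or chooses itself with weight $1+\delta/m$. Merging the nodes $m(i-1)+1,\dots,mi$ into a vertex $i$ gives the graph $\mathrm{PA}_n$. This is the second model of [6]. Its degree exponent is $\tau=3+\delta/m$, and we again write $\alpha=\tau-2$.

**Theorem 1.7 (Bounded fluctuations for preferential attachment).** *There is $C=C(m,\delta)$ such that whp*
$$\Big|\operatorname{diam}(\mathrm{PA}_n)-\Big(\frac4{|\log\alpha|}+\frac2{\log m}\Big)\log\log n\Big|\le C.$$

### 1.3. Discussion and open problems

The diameter is known up to a bounded error for random regular graphs [4] and for sparse Erdős–Rényi graphs [19]. For $\tau\in(2,3)$, bounds of order $\log\log n$ were proved in [14] for the configuration model and in [9] for preferential attachment. To our knowledge, the error $o(\log\log n)$ of [6] was the best available in both models. First-order results in other regimes are in [11] for configuration models with vertices of degree one or two, and in [5, 10] for $\delta\ge0$.

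Typical distances are better understood. Their fluctuations are tight in the configuration model [13, 15, 16] and in preferential attachment [17].

Our starting point is the analysis of two competing colours by van der Hofstad and Komjáthy [15], which builds on [1] and on the degree layers of [18]. They stop the branching process approximation at a small power of $n$. A ball then climbs the "degree mountain" in boundedly many predictable steps, and the heights at which two balls arrive decide whether one or two edges are needed to cross the peak. An avalanche afterwards descends through the layers.

We apply this scheme to the slowest vertices of the graph. The climb must then succeed from all vertices at once. The branching approximation must also be accurate for events of probability $1/n$, which is smaller than its coupling error.

For preferential attachment we also use four other ideas: two-step connections between old vertices [9], truncated path counting [8], minimally connected trees [6], and the use of the last vertices to attach every ball to a well-connected set [10].

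*Open problems.* We do not determine the probabilities of the two values in Theorem 1.4 when $t_n(\frac12)$ or $t_n(a_n)$ is close to an integer. We expect two-point concentration for $\mathrm{PA}_n$ as well, but we prove only a bounded window.

### 1.4. Overview of the proof and structure of the paper

(i) *Slow branching* (Section 2). The probability that a ball stays small is governed by $G_k$, down to the scale $1/n$.

(ii) *Climbing* (Section 3). Every ball of polynomial volume reaches the hubs on schedule.

(iii) *Meeting at the peak* (Section 4). Hubs are joined by one or two edges. This gives the upper bound in Theorem 1.3.

(iv) *Remote pairs* (Section 5). There are many slow vertices, and most pairs of them find no shortcut. This gives the lower bound.

(v) *Periodicity* (Section 6). We evaluate $R$ by linearising $f_\star$ at both of its fixed points.

(vi) *Avalanche and traps* (Sections 7 and 8). These give the two bounds in Theorem 1.7.

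*Notation.* The ball of radius $k$ around $v$ is $\mathcal B_k(v)$, and its volume is $V_k(v)$. To *expose* $\mathcal B_k(v)$ is to pair all half-edges of $\mathcal B_{k-1}(v)$ in breadth-first order. Unpaired half-edges are *free*. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants. We always take $n$ large.

## 2. The slow branching phase

Put $g(s):=1-f_\star(1-s)$. This function is increasing and concave, $g(s)\ge s$, and
$$G_k(1-s)=G_{k-j}\big(1-g^{\circ j}(s)\big). \tag{2.1}$$
Assumption 1.1 gives $\ell_n\asymp n$ and, for $z\in[0,1]$,
$$cz^{b+1}\le f(z)\le z^{b+1},\qquad cz^b\le f_\star(z)\le z^b,\qquad G_{k+1}(z)\asymp G_k(z)^b. \tag{2.2}$$
Since $g(s)\asymp n^{-1}\sum_vd_v\min(1,sd_v)$, it also gives, for every $\eta>0$,
$$g(s)\le C_\eta s^{\alpha-\eta}\quad(0<s\le1),\qquad g(s)\ge c_\eta s^{\alpha+\eta}\quad(n^{-1/2}\le s\le 1). \tag{2.3}$$

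The largest degree satisfies $d_{\max}\le n^{1/(1+\alpha)+o(1)}$, and $cn(1-F_n(\sqrt n))\le\nu_n\le d_{\max}^{1-\alpha}n^{o(1)}$. Hence
$$\frac{\alpha}{1+\alpha}-o(1)\le a_n\le\frac{1+\alpha}4+o(1). \tag{2.4}$$
In Sections 2–5 we fix $\varepsilon\in(0,1/10)$ so small that $\alpha/2+3\varepsilon\le a_n\le1/2-2\varepsilon$ for large $n$.

**Lemma 2.1.** *For $n^c\le x\le n^{1/2+\varepsilon}$ and $\lambda\in[\frac12,2]$, we have $R(x,\lambda)\to\infty$ and $R(x,\lambda)=O(\log\log n)$. Moreover $\Delta_n(\varepsilon)\le\Delta_n(-\varepsilon)+3$.*

*Proof.* By concavity and (2.3), $g(n^{-1/2-\varepsilon})\ge n^{-\varepsilon}g(n^{-1/2})\ge n^{-\alpha/2-2\varepsilon}$. So (2.1) gives
$$R(n^{1/2+\varepsilon},\lambda)\le1+R(n^{\alpha/2+2\varepsilon},\lambda). \tag{2.5}$$
For $x\le\sqrt n$, by (2.3), $O(\log\log n)$ applications of $g$ bring $1/x$ above a positive constant. Since $f_\star(z)\le z^2$, another $O(\log\log n)$ iterations bring $G_k$ below $n^{-2}$. For fixed $k$ we have $g^{\circ k}(1/x)\to0$, so $R(x,\lambda)\to\infty$.

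The function $R$ is nondecreasing in $x$. Thus $R(n^{a_n+\varepsilon},\lambda)\le R(n^{1/2-\varepsilon},\lambda)$, and $R(n^{1/2+\varepsilon},\lambda)\le1+R(n^{a_n-\varepsilon},\lambda)$ by (2.5). Finally, $R(x,1+\varepsilon)\le R(x,1-\varepsilon)+1$ by (2.2). Together these give the last claim. ∎

**Lemma 2.2 (Small balls).** *Let $o$ be a uniform vertex, $Q\ge2$, and $p:=G_k(1-1/Q)$. With $Q':=6Q\log n$,*
$$\mathbb P(V_k(o)\le Q)\le C\big(p+Q^4n^{-1}p^{1/(b+1)}+Q^4n^{-2}\big), \tag{2.6}$$
$$\mathbb P(V_k(o)\le Q')\ge p-n^{-2}-Q'^2/\ell_n. \tag{2.7}$$

*Proof.* Define a branching process whose first generation consists of the half-edges of $o$. Each individual independently draws one of all $\ell_n$ half-edges uniformly. Its children are the other half-edges of the vertex drawn. The size $Z_{k+1}$ of generation $k+1$ has generating function $G_k$. A *branch* is an individual of the first generation together with its descendants.

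We expose $\mathcal B_k(o)$ using these draws. A half-edge is paired with its draw if that is another free half-edge. Otherwise it makes fresh draws until it finds one. Half-edges found through fresh draws use fresh draws themselves. This produces the correct law. Call a draw a *defect* if it belongs to a vertex discovered earlier. While the discovered volume is at most $Q$, each draw is a defect with conditional probability at most $Q/\ell_n$.

On $\{V_k(o)\le Q\}$ there are at most $Q$ pairings. We split this event according to the number of defects.

*No defect.* Then $Z_{k+1}\le Q$. This has probability at most $(1-1/Q)^{-Q}p\le4p$.

*Two or more defects.* The first two occur among the first $Q+1$ draws. This has probability at most $CQ^4n^{-2}$.

*Exactly one defect.* It is drawn in some branch $i$. It hits either a vertex discovered by some branch $i'$, or the half-edge of $o$ that starts some branch $i'$; possibly $i'=i$. So the exploration of the branches $i,i'$ alone has a defect while its volume is at most $Q$. Given $o$, this event has probability at most $Q^2/\ell_n$.

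Since $d_o\ge3$, there is a third branch, and we take the first one. It is untouched by the defect, so it has at most $Q$ individuals in generation $k+1$. This event is independent of the branches $i,i'$. By (2.2), its probability is at most $4f_\star^{\circ k}(1-1/Q)\le Cp^{1/(b+1)}$. Summing over the at most $Q^2$ pairs $(i,i')$ proves (2.6).

For (2.7), note that $p\le\mathbb P(Z_{k+1}\le2Q\log n)+n^{-2}$. Every individual has at least two children. So the total degree of $o$ and of the vertices drawn by generations $1,\dots,k$ is at most $3Z_{k+1}$. If this total is at most $Q'$, then $V_k(o)\le Q'$, unless a defect occurs while the volume is at most $Q'$. The exception has probability at most $Q'^2/\ell_n$. ∎

## 3. Climbing from every vertex

**Lemma 3.1 (One step up).** *Fix $\bar\alpha\in(\alpha,1)$. With probability at least $1-n^{-3}$, the following holds for all $v$, $k$ and $1\le x\le\sqrt n$. If $V_k(v)\ge(\log n)^3x^{\bar\alpha}$, then $\mathcal B_{k+1}(v)$ contains at least $(\log n)^2$ vertices of degree larger than $x$.*

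*Proof.* It suffices to treat integers $x$. There are at least $cnx^{-1-\bar\alpha}\gg(\log n)^2$ vertices of degree larger than $x$. Explore breadth-first from $v$. Until $(\log n)^2$ of these vertices have been found, each pairing finds a new one with conditional probability at least $cx^{-\bar\alpha}$.

Put $t=\lceil\frac12(\log n)^3x^{\bar\alpha}\rceil$. By Chernoff's bound, the probability that the exploration makes $t$ pairings and finds fewer than $(\log n)^2$ such vertices is at most $e^{-c(\log n)^3}$. Take a union bound over $v$ and $x$. Exposing $\mathcal B_{k+1}(v)$ takes at least $V_k(v)/2$ pairings, so under the hypothesis it includes the first $t$. ∎

**Proposition 3.2.** *Let $a\in\{\frac12,a_n\}$ and $k=R(n^{a+\varepsilon},1+\varepsilon)$. Whp every ball $\mathcal B_k(v)$ contains at least $(\log n)^2$ vertices of degree larger than $\min(n^{a+\varepsilon/2},\sqrt n)$.*

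*Proof.* Fix $j$ with $\alpha^j\le1/(8(b+1))$, and put $Q=n^{\alpha^j(a+3\varepsilon/4)}$. By (2.3), $g^{\circ j}(n^{-a-\varepsilon})\le1/Q$. So $G_{k-j}(1-1/Q)\le n^{-1-\varepsilon}$ by (2.1). Since $Q^4\le n^{1/(2(b+1))}$, the bound (2.6) is $o(1/n)$. Hence whp $V_{k-j}(v)>Q$ for all $v$.

Apply Lemma 3.1 $j-1$ times, with $\bar\alpha$ close enough to $\alpha$. The degree thresholds used are below $n^{\alpha(a+\varepsilon)}\le\sqrt n$. We obtain $V_{k-1}(v)\ge n^{\alpha(a+2\varepsilon/3)}$ for all $v$. One more application finishes the proof. ∎

## 4. Meeting at the peak

At any stage of the pairing, two disjoint sets of $y$ and $y'$ free half-edges end up with no edge between them with conditional probability at most
$$(1-y'/\ell_n)^{y/2}\le e^{-yy'/(2\ell_n)}. \tag{4.1}$$
Indeed, pairing off the first set takes at least $y/2$ steps.

**Lemma 4.1.** *Whp both of the following hold.*

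*(a) Any two sets of $\lceil(\log n)^2\rceil$ vertices of degree larger than $\sqrt n$ intersect or are joined by an edge.*

*(b) Any two vertices of degree at least $x:=n^{a_n+\varepsilon/2}$ are at distance at most two.*

*Proof.* (a) By (4.1), two given disjoint sets fail with probability at most $e^{-c(\log n)^4}$. There are at most $e^{C(\log n)^3}$ pairs of sets.

(b) Put $y=n(\log n)^2/x$. If $d_{\max}>y$, fix a vertex of maximal degree. By (4.1), whp it is adjacent to every other vertex of degree at least $x$.

Now let $d_{\max}\le y$, and fix $w,w'$ of degree at least $x$. Pair half-edges of $w$ one at a time, at most $\lfloor x/2\rfloor$ times. Stop when the neighbours found, other than $w$, have volume at least $M:=y(\log n)^2$. Before that moment, each increment $\zeta$ of this volume lies in $[0,y]$ and has conditional mean at least
$$\nu_n-y(M+y)/\ell_n\ge\nu_n/2,$$
because $x^2\nu_n=n^{1+\varepsilon}$. So $e^{-\zeta/y}$ has conditional mean at most $e^{-\nu_n/(4y)}$. The probability of not reaching $M$ is therefore at most
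$$\exp\big(M/y-\lfloor x/2\rfloor\nu_n/(4y)\big)\le\exp(-n^{\varepsilon/2}).$$
If $M$ is reached, the neighbours have at least $M-x\ge M/2$ free half-edges, as $x\le\sqrt n$. Either $w'$ is one of them, or by (4.1) it is joined to one of them except with probability $e^{-c(\log n)^4}$. Sum over $w,w'$. ∎

*Proof of the upper bound in Theorem 1.3.* Let $k_1,k_2$ be the radii in Proposition 3.2 for $a=\frac12$ and $a=a_n$. By Lemma 4.1, whp the diameter is at most $\min(2k_1+1,2k_2+2)$. This integer is at most $k_1+k_2+\frac32$, hence at most $k_1+k_2+1=\Delta_n(\varepsilon)$. ∎

## 5. Remote pairs of vertices

**Proposition 5.1.** *Let $a\in\{\frac12,a_n\}$ and $k=R(n^{a-\varepsilon},1-\varepsilon)-1$. Whp the diameter is at least $2k+2$ if $a=\frac12$, and at least $2k+3$ if $a=a_n$.*

*Proof.* Let $\bar\alpha=(1+\alpha)/2$, fix $j$ with $2\alpha^j/(1-\bar\alpha)<\varepsilon/4$, and put $r=k-j$. Let $Q=1/g^{\circ j}(n^{-a+\varepsilon})$ and $Q'=6Q\log n$. By (2.3), $Q'=n^{\alpha^j(a-\varepsilon)+o(1)}$. By (2.1), $G_r(1-1/Q)>n^{-1+\varepsilon}$.

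Call $v$ *slow* if $V_r(v)\le Q'$, and let $X$ count the slow vertices. Then (2.7) gives $\mu:=\mathbb EX\ge n^\varepsilon/2$.

*Step 1: overlapping pairs.* Work on the event of Lemma 3.1. If $V_{s+1}(v)\le y\le\sqrt n$, then $\mathcal B_{s+1}(v)$ has no vertex of degree larger than $y$, so $V_s(v)<(\log n)^3y^{\bar\alpha}$. Every slow $v$ thus satisfies
$$V_s(v)\le D_s:=(\log n)^{3/(1-\bar\alpha)}(Q')^{\bar\alpha^{r-s}},\qquad0\le s\le r.$$
Suppose that $u,v$ are slow and their balls of radius $r$ meet. Join $u$ and $v$ to a common vertex of the balls by geodesics. On each geodesic, the vertex at distance $s$ from its start has degree at most $D_s$. Counting the resulting walks from $u$, and using $r=O(\log\log n)$, we see that $u$ has at most
$$(r+1)^2\prod_{s\le r}D_s^2\le n^{o(1)}(Q')^{2/(1-\bar\alpha)}\le n^{\varepsilon/2}$$
such partners $v$. The expected number of overlapping slow pairs, including $u=v$, is at most $\mu n^{\varepsilon/2}+n^{-1}=o(\mu^2)$.

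*Step 2: disjoint pairs.* The event that $v$ is slow is a disjoint union over the outcomes of exposing $\mathcal B_r(v)$. Each outcome says that a given set of at most $Q'$ pairs belongs to the pairing. A given set of $t\le2Q'$ disjoint pairs does so with probability
$$\prod_{i=1}^t(\ell_n-2i+1)^{-1}=(1+o(1))\ell_n^{-t}.$$
So the expected number of ordered slow pairs with disjoint balls is at most $(1+o(1))\mu^2$. With Step 1, $\mathbb EX^2\le(1+o(1))\mu^2$, and $X/\mu\to1$ in probability.

*Step 3: no shortcut.* Condition on disjoint slow balls around $u$ and $v$. The remaining pairing is uniform. Grow both balls by $j$ further steps, and put
$$y_i=n^{\alpha^{j-i}(a-\varepsilon+(i+1)\varepsilon/(2j+2))},\qquad 0\le i\le j.$$
Then $Q'\le y_0$ and $y_j=n^{a-\varepsilon/2}$.

While $o(n)$ half-edges are paired, a pairing discovers a given vertex $z$ with probability at most $2d_z/\ell_n$. Apply Markov's inequality to the sum of the new degrees, each truncated at $y_{i+1}$. A ball of volume at most $y_i$ then exceeds volume $y_{i+1}$ in one step with probability at most $Cy_ig(1/y_{i+1})$, which is $o(1)$ by (2.3).

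While both volumes are at most $y_j$, some pairing joins the two balls with probability $O(y_j^2/n)=o(1)$. The same bound applies to an edge between their free half-edges at the end. So $\operatorname{dist}(u,v)\ge2k+2$ with conditional probability $1-o(1)$.

If $a=a_n$, the expected number of outside vertices adjacent to both balls is at most
$$Cy_j^2\sum_zd_z^2/\ell_n^2\le Cn^{-\varepsilon}.$$
In that case $\operatorname{dist}(u,v)\ge2k+3$ with conditional probability $1-o(1)$.

These bounds are uniform in the conditioning. Hence the expected number of slow pairs that are closer than claimed is $o(\mu^2)$. Whp there are at least $\mu^2/2$ slow pairs, so one of them is as far apart as claimed. ∎

*Proof of the lower bound in Theorem 1.3.* Let $k_1=R(n^{1/2-\varepsilon},1-\varepsilon)$ and $k_2=R(n^{a_n-\varepsilon},1-\varepsilon)$. Whp the diameter is at least $\max(2k_1,2k_2+1)\ge k_1+k_2+1=\Delta_n(-\varepsilon)$. Lemma 2.1 supplies the last inequality of the theorem. ∎

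## 6. Periodicity and two-point concentration

Assume (1.1). We use two logarithmic coordinates for $f_\star$:
$$\phi_n(t):=-\log g(e^{-t}),\qquad\kappa_n(w):=-\log f_\star(e^{-w}).$$
They are conjugate under the decreasing involution $T(w)=-\log(1-e^{-w})$, that is, $T\circ\kappa_n=\phi_n\circ T$.

Degrees above $n^\rho$ contribute at most $n^{-\rho\alpha+o(1)}$ to $g$. So (1.1) gives $g(s)\asymp s^\alpha$ for $s\ge n^{-\rho/2}$. Together with (2.2),
$$|\phi_n(t)-\alpha t|\le C\quad(0\le t\le\tfrac\rho2\log n),\qquad bw\le\kappa_n(w)\le bw+C\quad(w\ge0). \tag{6.1}$$
The degrees are uniformly integrable. So $\phi_n$ and $\kappa_n$ converge locally uniformly to the corresponding functions $\phi$ and $\kappa$ of $F$. These are increasing homeomorphisms of $[0,\infty)$, and they satisfy (6.1) on the whole half-line. Therefore the limits
$$\Psi(t):=\lim_{r\to\infty}\alpha^r\phi^{\circ(-r)}(t),\qquad B(w):=\lim_{r\to\infty}b^{-r}\kappa^{\circ r}(w)$$
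exist uniformly, and $\Psi\circ\phi=\alpha\Psi$ and $B\circ\kappa=bB$. Both constructions are classical. The first comes from branching processes with infinite mean [7, 20], and the second is Böttcher's function [3].

The function $\Psi$ is continuous and nondecreasing, and $\Psi(t)=t+O(1)$. For $t>0$ we have $\phi(t)<t$, so $\phi^{\circ(-r)}(t)\to\infty$ and $\Psi(t)>0$. The function $B$ is continuous and concave, with $B(0)=0$ and $B(w)\ge w$. It is thus an increasing homeomorphism.

Consequently $\Theta:=\Psi\circ T\circ B^{-1}$ is continuous, positive and nonincreasing on $(0,\infty)$, and $\Theta(by)=\alpha\Theta(y)$. Define
$$\Lambda(u):=\frac{\log\Theta\big(b^u/(b+1)\big)}{\log\alpha},\qquad P(u):=\Lambda(u)-u.$$
Then $\Lambda$ is nondecreasing, and $P$ is continuous with period one.

**Lemma 6.1.** *Let $n^c\le x\le\sqrt n$ and $k$ depend on $n$ in such a way that $H:=-\log G_k(1-1/x)\to\infty$. Then*
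$$k=\frac{\log\log x}{|\log\alpha|}+\Lambda(\log_bH)+o(1).$$

*Proof.* The claim is that $\Theta(H/(b+1))\sim\alpha^k\log x$. Note that $k\to\infty$. By (2.3), replacing $(k,x)$ by $(k-1,1/g(1/x))$ preserves $H$ and changes $\alpha^k\log x$ by a factor $1+o(1)$. After boundedly many such replacements, $x\le n^{\rho/2}$.

Put $s_i=\phi_n^{\circ i}(\log x)$. By (6.1), $|s_i-\alpha^i\log x|\le C_0$ for a constant $C_0$. Choose $j$ with $\alpha^j\log x\in(2C_0,2C_0/\alpha]$. It suffices to prove the claim along subsequences on which $\alpha^j\log x\to y$ and $s_j\to s>0$.

For fixed $r$ the sequence $s_{j-r}$ is bounded, so it converges to $\phi^{\circ(-r)}(s)$. Hence $|\phi^{\circ(-r)}(s)-\alpha^{-r}y|\le C_0$. Letting $r\to\infty$ gives $\Psi(s)=y$.

Since $H\to\infty$, we have $k-j\to\infty$. By (6.1), $|b^{-i}\kappa_n^{\circ i}-b^{-r}\kappa_n^{\circ r}|\le Cb^{-r}$ for all $i\ge r$. With (2.2), this gives
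$$H=(b+1)\kappa_n^{\circ(k-j)}(T(s_j))+O(1)\sim(b+1)b^{k-j}B(T(s)).$$
Therefore $\Theta(H/(b+1))\sim\alpha^{k-j}\Psi(s)\sim\alpha^k\log x$. ∎

*Proof of Theorem 1.4.* Let $a\in[\alpha/4,1/2]$ and $\lambda\in[\frac12,2]$. Apply Lemma 6.1 with $x=n^a$, once with $k=R(x,\lambda)$ and once with $k=R(x,\lambda)-1$. In the first case $H\ge\lambda\log n$. In the second $H<\lambda\log n$, and $H\to\infty$ by (2.2). Since $\Lambda$ is monotone,
$$R(n^a,\lambda)-1-o(1)\le\frac{\log(a\log n)}{|\log\alpha|}+\Lambda\big(\log_b(\lambda\log n)\big)\le R(n^a,\lambda)+o(1).$$
The middle term equals $t_n(a)$ at $\lambda=1$. It is continuous in $(a,\lambda)$, uniformly in $n$.

Now apply Theorem 1.3 with a parameter $\varepsilon'$ much smaller than $\varepsilon$. For the term $R(n^{1/2+\varepsilon'},1+\varepsilon')$, use (2.5) and the identity $1+t_n(\alpha/2)=t_n(\frac12)$. The two stated bounds follow.

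By (2.4), $t_n(\frac12)-t_n(a_n)=\log(2a_n)/\log\alpha$ stays in a compact subset of $(0,1)$. For small $\varepsilon$, at most one of these two numbers is within $\varepsilon$ of an integer. So the bounds differ by at most one. ∎

*Proof of Corollary 1.6.* Assumption 1.1 holds almost surely, as in Remark 1.5. By Chernoff's bound and Karamata's theorem,
$$\phi_n(t)=\alpha t-\theta t/\log t+O(1)\qquad(2\le t\le c\log n).$$
Write $A=|\log\alpha|$. In the coordinate $u=\log t$, this map is $u\mapsto u-A-\theta/(\alpha u)+O(u^{-2})$. For large $u$ it lowers $u/A-\theta(\alpha A^2)^{-1}\log u$ by $1+O(u^{-2})$, and these errors are summable along an orbit.

Start from $t=\log x$, where $x$ is any of the arguments of $R$ in $\Delta_n(\pm\varepsilon)$. Boundedly many iterations bring $t$ below $c\log n$. After
$$\frac{\log\log n}A-\frac{\theta\log\log\log n}{\alpha A^2}+O(1)$$
iterations, $t$ lies in a fixed compact subset of $(0,\infty)$. By (2.2), a further $\log_b\log n+O(1)$ iterations are necessary and sufficient to bring $G_k$ below $n^{-\lambda}$. Apply Theorem 1.3. ∎

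## 7. The avalanche in preferential attachment

### 7.1. Conditionally independent edges

We use the Pólya urn representation [2, 12]. Let $\chi_1=1$, and let $\chi_e\sim\mathrm{Beta}(1+\delta/m,(2+\delta/m)(e-1))$, $e\ge2$, be independent. Given these variables, the edges are independent, and node $e$ chooses node $e'\le e$ with probability $\chi_{e'}\prod_{l=e'+1}^e(1-\chi_l)$.

Put $\psi_i=1-\prod_{e=m(i-1)+1}^{mi}(1-\chi_e)$. An *edge of $j$* is one of the $m$ edges sent out by vertex $j$. Such an edge $e$ is a loop with some probability $\sigma_e\le\psi_j$, and it lands on $i<j$ with probability
$$p_e(i)=(1-\sigma_e)\,\psi_i\prod_{l=i+1}^{j-1}(1-\psi_l).$$
Let $\gamma=m/(2m+\delta)\in(\frac12,1)$, so that $\alpha=(1-\gamma)/\gamma$. Put $\xi_i=i\psi_i$ and $\omega=(\log n)^4$. Call $i$ *regular* if $\xi_i\in[1,2]$.

**Lemma 7.1.** *Whp the following hold.*

*(a) $\xi_i\le C\log n$ for $i\le n$, and $\sum_{y\le i\le2y}(1+\xi_i)^2\le Cy$ for $y\ge\omega$.*

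*(b) In every interval of at least $(\log n)^2$ integers in $[\omega,n]$, a fraction at least $c$ is regular.*

*(c) If $e$ is an edge of $j$ and $\omega\le i<j\le n$, then $p_e(i)\asymp\xi_ii^{-\gamma}j^{\gamma-1}$ and $p_e([i])\le C(i/j)^{1-\gamma}$.*

*(d) If $e$ is an edge of $j\in(n/2,n]$ and $i<\omega$, then $p_e(i)\ge n^{\gamma/2-1}$.*

*Proof.* The $\xi_i$ are independent. By the form of the Beta densities, they have uniformly exponential tails, they satisfy $\mathbb P(\xi_i\le t)\le Ct^c$, and they converge in law to a Gamma variable. A union bound, the strong law and Chernoff's bound give (a) and (b).

For $l\ge2$, $\log(1-\psi_l)$ has mean $-(1-\gamma)/l+O(l^{-2})$ and variance $O(l^{-2})$. So $j^{1-\gamma}\prod_{l=2}^j(1-\psi_l)$ converges almost surely to a positive limit, which gives (c). It also gives (d), because whp $\min_{i<\omega}\psi_i\ge n^{-\gamma/4}$. ∎

From now on we condition on weights with these properties. The *height* of vertex $i$ is $x_i=\log(n/i)$. For $0\le y\le y^*:=\log(n/\omega)-1$, the *layer* $\Gamma(y)$ consists of the regular vertices with height in $(y,y+1]$. For an edge $e$ of a vertex $j$ with $x_j\le y$,
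$$|\Gamma(y)|\asymp ne^{-y},\qquad p_e(\Gamma(y))\asymp(ne^{-y}/j)^{1-\gamma}. \tag{7.1}$$

### 7.2. The upper bound

**Lemma 7.2 (Avalanche).** *Whp there is a set $U_0\subset[\omega,n/4]$ of at least $cn$ regular vertices with mutual distances at most $4\log\log n/|\log\alpha|+C$. It is determined by the edges of the vertices $j\le n/2$.*

*Proof.* Let $y_0=M$ be a large constant, and let $y_{k+1}=\min(y_k/\alpha-\sqrt{y_k},\,y^*)$. Let $K$ be the first index with $y_K=y^*$. The sequence grows at least geometrically before $K$, so $\prod_{k<K}(1-\alpha/\sqrt{y_k})\ge\frac12$ for large $M$. Hence $y_k\ge\frac M2\alpha^{-k}$ for $k<K$, and $K\le\log\log n/|\log\alpha|+C$.

Choose disjoint blocks $A_0,\dots,A_K\subset(n/4,n/2]$ with $|A_k|\ge cn/(k+1)^2$. Put $U_K=\Gamma(y^*)$. Two given vertices of $U_K$ have no common neighbour in $A_K$ with probability at most $\exp(-n^{2\gamma-1-o(1)})$. So whp all distances within $U_K$ are at most two.

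For $k=K-1,\dots,0$, let $U_k$ consist of those $w\in\Gamma(y_k)$ for which some vertex of $A_k$ sends its first edge to $w$ and its second edge into $U_{k+1}$. Suppose that $|U_{k+1}|\ge\frac12|\Gamma(y_{k+1})|$. Given the edges of $A_{k+1},\dots,A_K$, the probability that $w\notin U_k$ is at most
$$\exp\Big(-\frac{c\,e^{\gamma y_k-(1-\gamma)y_{k+1}}}{(k+1)^2}\Big)\le\exp\Big(-\frac{c\,e^{(1-\gamma)\sqrt{y_k}}}{(k+1)^2}\Big)\le\frac14$$
when $M$ is large. These events are pairwise negatively correlated, because a vertex of $A_k$ serves at most one $w$.

By Chebyshev's inequality, $|U_k|\ge\frac12|\Gamma(y_k)|$ except with probability $O(1/\omega)$. So whp this holds for every $k$. Distances within $U_0$ are then at most $4K+2$. ∎

For $i\le n/2$ let $w(i)=n\min_ep_e(i)$, where $e$ ranges over the edges of vertices in $(n/2,n]$. For $i>n/2$ let $w(i)=0$. Extend $w$ additively to sets. Let $W_r(v)$ be the set of vertices reached from $v$ by following at most $r$ edges in the direction in which they were sent.

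**Lemma 7.3.** *For every $A$ there is $C$ such that, with $r=\lceil\log_m\log n\rceil+C$, whp $w(W_r(v))\ge A\log n$ for all $v$.*

*Proof.* Call a vertex $i\le n^{0.9}$ *heavy* if $w(i)\ge(\log n)^2$, and *light* otherwise. By Lemma 7.1(c,d), a light vertex has $i\ge\omega$ and $\xi_i\le n^{-\gamma/20}$. So the expected number of loops at light vertices is $o(1)$. Also, any given edge lands on a light vertex other than its sender with probability at most $Cn^{-\gamma/20}$.

Follow first edges for $\lceil40/\gamma\rceil$ steps and take a union bound. Whp every $v\le n^{0.9}$ reaches a heavy vertex within this many steps.

For $v>n^{0.9}$, reveal $W_s(v)$ breadth-first, where $s=\lceil\log_m\log n\rceil+C'$. If a vertex $i\le n^{0.9}$ is met, we are done. Until then, each of the $O(\log n)$ edges revealed lands on a vertex already seen with probability at most $n^{-0.9+o(1)}$. The probability that this happens twice is $o(1/n)$.

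If it happens at most once, there are at least $m^{s-1}$ vertices at depth $s$, and their edges are unrevealed. Reveal their first edges in turn. The edge of $j$ lands on a new regular vertex of $(j/4,j/2]$ with conditional probability at least $c$, and such a vertex has $w\ge c$. For large $C'$, Chernoff's bound gives $w(W_{s+1}(v))\ge A\log n$ except with probability $n^{-2}$. Sum over $v$. ∎

*Proof of the upper bound in Theorem 1.7.* Fix $v$. Reveal $W_r(v)$ and the edges of all $j\le n/2$. Suppose that $U_0$ is as in Lemma 7.2 and that $w(W_r(v))\ge A\log n$.

At least $n/3$ vertices of $(n/2,n]$ have all their edges unrevealed. Each of them independently sends its first edge into $W_r(v)$ and its second into $U_0$ with probability at least $cA\log n/n$. For large $A$, the probability that none does is at most $n^{-2}$. So whp every vertex is within distance $r+2$ of $U_0$, and Lemma 7.2 gives the bound. ∎

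## 8. Path counting and traps

Let $J$ be the set of regular vertices in $(n/4,n/2]$. Given a graph containing $J$, a set $U\subset J$ and an integer $h$, call $(u,v)\in U\times J$ *close* if $\operatorname{dist}(u,v)\le h$, or if $v\in U$ and $\operatorname{dist}(u,v)\le2h$. The graph is *$h$-spread* if some $U$ with $|U|\ge|J|/2$ has at most $n^{3/2}$ close pairs. This property passes to subgraphs that contain $J$.

**Lemma 8.1.** *For a large constant $K$ and $h=\lfloor2\log\log n/|\log\alpha|\rfloor-K$, whp $\mathrm{PA}_n$ is $h$-spread.*

*Proof.* Put $\beta=\gamma-\frac12$. By Lemma 7.1(c), distinct vertices $\pi_0,\dots,\pi_k\ge\omega$ with regular endpoints form a path with probability at most
$$\frac{C^k}{\sqrt{\pi_0\pi_k}}\prod_{s=1}^{k-1}\frac{(1+\xi_{\pi_s})^2}{\pi_s}\,\exp\Big(\beta\sum_{s=1}^k|x_{\pi_s}-x_{\pi_{s-1}}|\Big). \tag{8.1}$$
The sum in the exponent is at most $x_{\pi_0}+x_{\pi_k}$ plus twice the sum of the interior local maxima of the height. By Lemma 7.1(a), $\sum_{i:x_i\le L}(1+\xi_i)^2/i\le CL$ for $1\le L\le y^*$.

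For a large constant $M$, set $L_k=0$ for $k\le0$, and
$$(1-\gamma)L_k=(2\gamma-1)(L_{k-2}+L_{k-4}+\cdots)+Mk^3\qquad(k\ge1).$$
This sequence increases, and $L_k=L_{k-2}/\alpha+O(Mk^2)$. Hence $L_k\le CM\alpha^{-k/2}$. Given $M$, choose $K$ so that $\sum_{s\le h}L_s\le\frac1{10}\log n$.

A path of length $k\le h$ starting in $J$ is *bad* if $x_{\pi_s}\le L_s$ for $1\le s<k$ and $x_{\pi_k}>L_k$. Let $X_k$ count these paths, with parallel edges distinguished. By Lemma 7.1(c) and (7.1), requiring $\pi_k\in\Gamma(L_k)$ lowers $\mathbb EX_k$ by at most a constant factor.

The interior local maxima of a bad path occur at non-adjacent times, none later than $k-2$. Their heights therefore sum to at most $L_{k-2}+L_{k-4}+\cdots$. So (8.1) gives
$$\frac{\mathbb EX_k}{|J|}\le C^k\Big(\prod_{s=1}^{k-1}L_s\Big)e^{-(1-\gamma)L_k+(2\gamma-1)(L_{k-2}+L_{k-4}+\cdots)}\le(CM)^ke^{Ck^2-Mk^3}=:\varepsilon_k .$$
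Fix $M$ so that $\sum_k\varepsilon_k\le\frac1{10}$.

For fixed $k$, write $X_k$ as a sum of indicators, indexed by $\pi_0,\dots,\pi_{k-1}$ and the $k$ edges used. These vertices all exceed $c_kn$ for a constant $c_k>0$. Two indicators are independent unless their vertex lists meet. If the lists meet and both paths occur, their $q\le2k$ vertices carry a spanning tree, and each edge of this tree has probability $O(\log n/n)$. Hence $\operatorname{Var}X_k\le n^{1+o(1)}$.

Apply Chebyshev's inequality for $k\le k_0$ and Markov's inequality for $k>k_0$, and then let $k_0\to\infty$. Whp $\sum_{k\le h}X_k\le|J|/2$. So the set $U$ of vertices of $J$ that start no bad path has $|U|\ge|J|/2$.

Consider a geodesic of length $k\ge1$ between a close pair. Either $k\le h$ and $x_{\pi_s}\le L_s$ at all interior times, or $k\le2h$ and $x_{\pi_s}\le L_{\min(s,k-s)}$ at all interior times. In both cases the interior heights sum to at most $\frac15\log n$. Since $\beta<\frac12$, (8.1) shows that a given pair $u\ne v$ is close with probability at most
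$$n^{-1}(C\log n)^{2h+1}n^{1/5}=n^{-4/5+o(1)}.$$
Markov's inequality finishes the proof. ∎

Fix a small $\eta>0$, and choose $r$ with $N:=m^r\in(\frac\eta m\log n,\eta\log n]$. A *trap* is a rooted $m$-ary tree in $(n/2,n]$, with levels $0,\dots,r-1$, such that:

- the edges of each vertex outside the last level go to its $m$ children;
- the $N$ edges of the last level, called *exits*, land in $J$;
- no other edge lands in the tree.

Distinct traps are disjoint and non-adjacent. The root of a trap is at distance $r$ from its complement.

**Lemma 8.2.** *If $\eta$ is small, whp there are at least $n^{1/10}$ traps.*

*Proof.* Split $(n/2,n]$ into intervals $I_0,\dots,I_{r-1}$, from right to left, with $|I_s|\ge cn/(r-s)^2$. Choose $\lfloor n^{1/3}\rfloor$ regular roots in $I_0$.

For each root in turn, reveal edges level by level. An edge from level $s-1$ must land on a regular vertex of $I_s$ not hit before, and an edge from level $r-1$ must land in $J$. Abandon the trial at the first failure. Each trial succeeds with conditional probability at least
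$$c^N\prod_{s=1}^{r-1}\Big(\frac c{(r-s)^2}\Big)^{m^s}\ge e^{-CN}\ge n^{-C\eta}.$$
So whp at least $n^{1/4}$ trials succeed. Only $n^{1/3+o(1)}$ edges are revealed. By Lemma 7.1(a,c), whp none of them lands on a root or on a previously hit vertex of $(n/2,n]$.

Each unrevealed edge lands in a given successful tree with probability at most $CN/n$. So this tree is a trap with probability at least $e^{-CN}\ge n^{-C\eta}$. For disjoint trees these events are pairwise negatively correlated, and Chebyshev's inequality applies. ∎

*Proof of the lower bound in Theorem 1.7.* Reveal all edges, except that for edges from $(n/2,n]$ into $J$ we record only that they land in $J$. This determines the traps. Select $\lfloor n^{1/10}\rfloor$ of them, and reveal everything else except the endpoints of their exits.

The graph $G'$ obtained by deleting the selected traps is now known. By Lemma 8.1 it is whp $h$-spread. Choose a corresponding set $U$ as a function of $G'$.

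The endpoints of the exits are conditionally independent, and each takes every value in $J$ with probability $\asymp1/n$. The expected number of pairs of different exits whose endpoints are close in $G'$ is at most $C(n^{1/10}N)^2n^{-1/2}=o(1)$. A given trap has all its exits in $U$ with probability at least $c^N$, which is at least $n^{-1/20}$ for small $\eta$. So whp no two exits have close endpoints, and at least two selected traps have all their exits in $U$.

Take a path between the roots of two such traps. It contains a segment that avoids both traps and runs from an exit endpoint of the first to an exit endpoint of the second. If this segment lies in $G'$, it is longer than $2h$. Otherwise it begins and ends with paths in $G'$ that join a vertex of $U$ to an exit endpoint of another selected trap, and each of these is longer than $h$. In both cases
$$\operatorname{diam}(\mathrm{PA}_n)\ge2r+2h\ge\Big(\frac2{\log m}+\frac4{|\log\alpha|}\Big)\log\log n-C.\qquad∎$$

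## References

[1] E. Baroni, R. van der Hofstad, J. Komjáthy. Fixed speed competition on the configuration model with infinite variance degrees: unequal speeds. *Electron. J. Probab.* 20 (2015).

[2] N. Berger, C. Borgs, J. Chayes, A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014).

[3] J. D. Biggins, N. H. Bingham. Large deviations in the supercritical branching process. *Adv. Appl. Probab.* 25 (1993).

[4] B. Bollobás, W. Fernandez de la Vega. The diameter of random regular graphs. *Combinatorica* 2 (1982).

[5] B. Bollobás, O. Riordan. The diameter of a scale-free random graph. *Combinatorica* 24 (2004).

[6] F. Caravenna, A. Garavaglia, R. van der Hofstad. Diameter in ultra-small scale-free random graphs. *Random Structures Algorithms* 54 (2019). Extended version: arXiv:1605.02714.

[7] P. L. Davies. The simple branching process: a note on convergence when the mean is infinite. *J. Appl. Probab.* 15 (1978).

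[8] S. Dereich, C. Mönch, P. Mörters. Typical distances in ultrasmall random networks. *Adv. Appl. Probab.* 44 (2012).

[9] S. Dommers, R. van der Hofstad, G. Hooghiemstra. Diameters in preferential attachment models. *J. Stat. Phys.* 139 (2010).

[10] H. Du, S. Gong, Z. Li, H. Zhu. Asymptotic diameter of preferential attachment model. arXiv:2504.21741.

[11] D. Fernholz, V. Ramachandran. The diameter of sparse random graphs. *Random Structures Algorithms* 31 (2007).

[12] A. Garavaglia, R. S. Hazra, R. van der Hofstad, R. Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551.

[13] R. van der Hofstad, G. Hooghiemstra, D. Znamenski. Distances in random graphs with finite mean and infinite variance degrees. *Electron. J. Probab.* 12 (2007).

[14] R. van der Hofstad, G. Hooghiemstra, D. Znamenski. A phase transition for the diameter of the configuration model. *Internet Math.* 4 (2007).

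[15] R. van der Hofstad, J. Komjáthy. Fixed speed competition on the configuration model with infinite variance degrees: equal speeds. arXiv:1503.09046.

[16] R. van der Hofstad, J. Komjáthy. When is a scale-free graph ultra-small? *J. Stat. Phys.* 169 (2017).

[17] J. Jorritsma, J. Komjáthy. Weighted distances in scale-free preferential attachment models. *Random Structures Algorithms* 57 (2020).

[18] H. Reittu, I. Norros. On the power-law random graph model of massive data networks. *Performance Evaluation* 55 (2004).

[19] O. Riordan, N. Wormald. The diameter of sparse random graphs. *Combin. Probab. Comput.* 19 (2010).

[20] E. Seneta. The simple branching process with infinite mean. I. *J. Appl. Probab.* 10 (1973).
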